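# The Altmann–Hausen theorem over an arbitrary base ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the Noetherian rings $R$ over which every normal affine scheme of finite type with an effective split torus action is given by a proper polyhedral divisor. They are the rings for which all local rings of normal finitely generated $R$-domains are analytically unramified. This class contains all Nagata rings and all Dedekind domains, but not all regular local rings of dimension two. We also give a classification by polyhedral b-divisors that needs no condition on the base, and we extend both descriptions to non-split tori. The complexity of the action is arbitrary throughout.

## 1. Introduction

Let $M$ be a lattice with dual $N$. Cones and polyhedra are rational. An $M$-graded domain is *effective* if its weights generate $M$. In a graded $R$-algebra, $R$ maps to degree zero.

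Let $Y$ be a normal integral Noetherian scheme and $\omega\subset M_{\mathbb Q}$ a full-dimensional polyhedral cone. A *polyhedral divisor* is a sum $\mathfrak D=\sum_P\Delta_P\otimes P$ over the prime divisors of $Y$. The $\Delta_P\subset N_{\mathbb Q}$ are polyhedra with tail cone $\omega^\vee$, almost all equal to $\omega^\vee$. For $m\in\omega$ put $\mathfrak D(m)=\sum_P\min\langle m,\Delta_P\rangle P$.

We call $\mathfrak D$ *proper* if every $\mathfrak D(m)$ is $\mathbb Q$-Cartier and semiample, and $\mathfrak D(m)$ is big for $m$ in the interior of $\omega$. Here *big* means that some multiple has a nonzero section with affine non-vanishing locus. Put
$$A[Y,\mathfrak D]=\bigoplus_{m\in\omega\cap M}H^0\big(Y,\mathcal O_Y(\lfloor\mathfrak D(m)\rfloor)\big)\chi^m .$$
An *AH presentation* of a Noetherian graded domain $A$ is a graded isomorphism $A\cong A[Y,\mathfrak D]$ with $\mathfrak D$ proper and $Y$ projective over $A_0=H^0(Y,\mathcal O_Y)$.

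### Previous results

Altmann and Hausen [AH] proved that every normal, finitely generated, effective graded domain over an algebraically closed field of characteristic zero has an AH presentation.

Langlois proved this in complexity one over any field, and treated non-split tori in that case [La, Theorems 4.3 and 5.10]. He also proved it when $A_0$ is any Dedekind domain and the field $K$ of degree-zero fractions of $A$ equals $\operatorname{Frac}A_0$ [La, Theorem 2.5].

In arbitrary complexity, Dubouloz and Liendo [DL] treated real circle actions, and Gillard [Gi] treated all tori over fields of characteristic zero. The most general result I know is due to Martínez-Núñez [MN1]. It covers all tori acting on geometrically integral normal affine varieties over any field. His paper [MN2] treats non-affine varieties over fields, which we do not consider here.

For bases other than fields, the results I know are [La, Theorem 2.5] and the classification of toric schemes over valuation rings of rank one [KKMS, GS]. The multigraded Demazure construction of [AEK] concerns rings whose degree-zero part is a field.

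### New results

Consider the following condition on a Noetherian ring $R$.

> **(AU)** Every local ring of every normal finitely generated $R$-domain is analytically unramified, that is, has reduced completion.

**Theorem A.** *Let $R$ be a Noetherian ring.*

1. *Let $Y$ be normal, integral and projective over a finitely generated $R$-algebra, and let $\mathfrak D$ be a proper polyhedral divisor on $Y$. Then $A[Y,\mathfrak D]$ is a normal, finitely generated, effective graded $R$-domain.*
2. *The following are equivalent.*
   - *(a) For every $M$, every normal, finitely generated, effective $M$-graded $R$-domain has an AH presentation.*
   - *(b) The same holds for $M=\mathbb Z$.*
   - *(c) $R$ satisfies (AU).*
3. *(AU) holds for every Nagata ring, in particular for every excellent ring. It holds for every Noetherian ring of dimension at most one. It fails for some regular local ring of dimension two.*

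Thus the Altmann–Hausen theorem holds in every complexity over $\mathbb Z$, over complete Noetherian local rings, and over all Dedekind domains, excellent or not. No hypothesis on flatness or on the fibres is needed.

**Theorem B.** *Let $A$ be a Noetherian, normal, effective $M$-graded domain, and let $K$ be its field of degree-zero fractions. Then $A$ has an AH presentation in each of the following cases.*

1. *All local rings of $A$ are analytically unramified (for example, $A$ is regular).*
2. *$\dim A_0\le1$.*
3. *$\dim A_0=2$ and $K=\operatorname{Frac}A_0$.*

*On the other hand, there is such a domain with $M=\mathbb Z$, $\mathbb Q\subset A_0$, $\dim A_0=3$ and $K=\operatorname{Frac}A_0$ that has no AH presentation.*

So the existence statement of [La, Theorem 2.5] extends to $\dim A_0=2$, and no further.

Two more theorems complete the picture.

- **Theorem C** (§3) gives a description that needs no condition on the base. Normalizations of finitely generated graded domains over any ring correspond bijectively to proper polyhedral b-divisors. The theorem also describes homomorphisms, and says exactly which of these algebras are Noetherian.
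- **Theorem D** (§7) classifies the normal affine schemes of finite type with an effective action of any torus, split or not, over any Noetherian ring. Under (AU) the classification is by ordinary proper polyhedral divisors with a Galois cocycle.

When $R$ is a field, Theorems A and D give the presentation theorems of [AH, La, Gi, MN1].

The classical proof builds $Y$ by normalizing a component of the limit of the GIT quotients. We instead construct the divisor on the space of all valuations, in the spirit of Zariski and of Shokurov's b-divisors, and then ask to which models it descends. For Noetherian $A$, each chamber has its own normal model. What can fail is the existence of a single normal model dominating all of them.

## 2. Results used

**(F1) Graded rings.** An $M$-graded ring $A$ is Noetherian if and only if $A_0$ is Noetherian and $A$ is finitely generated over $A_0$ [GY, Theorem 1.1]. In that case the graded pieces of a finite graded $A$-module are finite over $A_0$. If $A$ is a finitely generated graded $R$-algebra, then so are $A_0$ and $\bigoplus_{n\ge0}A_{nm}t^n$, by Gordan's lemma. The integral closure in $K[M]$ of a graded subring is graded [SH, Theorem 2.3.2].

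**(F2) Rees's theorem** ([Re]; [SH, Theorems 9.1.2 and 9.2.2]). For a Noetherian local domain $(C,\mathfrak m)$ the following are equivalent:

- $C$ is analytically unramified;
- every finitely generated $C$-subalgebra of $\operatorname{Frac}C$ has finite normalization;
- there are an $\mathfrak m$-primary ideal $I$ and an integer $k$ with $\overline{I^{j+k}}\subset I^j$ for all $j\geq 0$, where the bar denotes integral closure.

**(F3)** [St, Tag 0333]. A Noetherian domain $C$ has finite normalization if $C_g$ is normal for some $g\ne0$ and all local rings of $C$ have finite normalization.

**(F4)** [St, Tags 0330, 0331, 0334]. A local domain essentially of finite type over a Nagata ring is analytically unramified. Moreover, let $(C,\mathfrak m)$ be a normal Noetherian local domain and $0\ne x\in\mathfrak m$. If $C/\mathfrak p$ is analytically unramified for every minimal prime $\mathfrak p$ of $xC$, then so is $C$.

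**(F5) Grothendieck's finiteness theorem** [EGA, §5.11]. Let $J$ be a Noetherian scheme that is locally embeddable in a regular scheme, and let $i:U\to J$ be an open immersion with complement $Z$. Suppose that $\dim\mathcal O_{W,z}\ge2$ whenever $W$ is the closure of an associated point of $U$ and $z\in W\cap Z$. Then $i_*\mathcal O_U$ is coherent.

## 3. Polyhedral b-divisors

A *pair* $(B,K)$ consists of a field $K$ and a subring $B$, integrally closed in $K$, such that $K$ is finitely generated over $\operatorname{Frac}B$. We do not assume that $B$ is Noetherian.

A graded subring $A\subset K[M]=\bigoplus_mK\chi^m$ is *admissible* if $A_0=B$ and $A$ is the normalization of a finitely generated graded $B$-subalgebra with fraction field $\operatorname{Frac}K[M]$.

Every normal effective graded domain $A$ that is finitely generated over $A_0$ is admissible for the pair $(A_0,K)$, where $K$ is its field of degree-zero fractions. To see this, choose nonzero homogeneous fractions $\chi^m$ of degree $m$ for $m$ in a basis of $M$, and extend multiplicatively.

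Let $\mathscr V$ be the set of valuations of $K$, up to equivalence, that are nonnegative on $B$. Write $\Lambda_v$ for the value group of $v$. Give the $\mathbb Q$-vector space
$$\mathscr W=\prod_{v\in\mathscr V}\Lambda_v\otimes\mathbb Q$$
the componentwise order. For $f\in K^*$, $E\in\mathscr W$ and a nonempty finite set $F\subset K^*$, put
$$\operatorname{div}f=(v(f))_v,\qquad H^0(E)=\{f\in K^*:\operatorname{div}f+E\ge0\}\cup\{0\},\qquad [F]=-\min_{f\in F}\operatorname{div}f .$$
Then $H^0(0)=B$ and $[F]+[G]=[FG]$, where $FG$ is the set of products. Adding finitely many nonzero elements of $H^0([F])$ to $F$ does not change $[F]$.

Call $E$ *semiample* if $nE=[F]$ for some $n\geq1$ and some $F$. Call $E$ *big* if each element of $K^*$ is a quotient of two elements of some $H^0(nE)$, $n\ge 1$. Call $F$ *birational* if the quotients of its elements generate $K$ over $\operatorname{Frac}B$.

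If $nE=[F]$ and $E$ is big, then some multiple of $E$ equals $[F']$ with $F'$ birational. Indeed, write field generators of $K$ as $a_i/b_i$ with $a_i,b_i\in H^0(n_iE)$, and take $F'=F^{\sum n_i}\cup(\prod_i\{a_i,b_i\})^n$.

**Definition.** A *proper polyhedral b-divisor* on $(B,K)$ is a map $D:\omega\to\mathscr W$, defined on a full-dimensional polyhedral cone $\omega\subset M_{\mathbb Q}$, such that:

- $\omega$ is a finite union of full-dimensional polyhedral cones, called *chambers*, on each of which $D$ is linear;
- $D(m)+D(m')\le D(m+m')$ for all $m,m'\in\omega$;
- every $D(m)$ is semiample, and $D(m)$ is big for $m$ in the interior of $\omega$.

Put $A[D]=\bigoplus_{m\in\omega\cap M}H^0(D(m))\chi^m$.

A *frame* of $D$ is a finite family $(u_j,F_j)$ with $u_j\in\omega\cap M$ and $D(u_j)=[F_j]$, such that each chamber is generated by some of the $u_j$ and at least one $F_j$ is birational. Frames exist by the remark above.

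A *morphism of pairs* $\iota:(B,K)\to(B',K')$ is a field embedding with $\iota(B)\subset B'$. Restriction of valuations gives an order-preserving linear map $\iota_*:\mathscr W\to\mathscr W'$ with $\iota_*[F]=[\iota F]$.

**Theorem C.** *Let $(B,K)$ be a pair.*

1. *The map $D\mapsto A[D]$ is a bijection from proper polyhedral b-divisors to admissible subrings of $K[M]$.*
2. *Let $D':\omega'\to\mathscr W'$ be a proper polyhedral b-divisor on $(B',K')$ with lattice $M'$, and let $\pi:M\to M'$ be linear. Consider the ring homomorphisms $A[D]\to A[D']$ that send degree $m$ to degree $\pi m$ and kill no nonzero homogeneous element. They are exactly the maps*
$$f\chi^m\mapsto\iota(f)\,c(m)\,\chi^{\pi m},$$
*where $\iota$ is a morphism of pairs, $c\in\operatorname{Hom}(M,K'^*)$, $\pi(\omega)\subset\omega'$, and*
$$\iota_*D(m)\le D'(\pi m)+\operatorname{div}c(m)\qquad(m\in\omega\cap M).\tag{1}$$
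*If $\pi$ is bijective, such a map is an isomorphism if and only if $\iota$ is an isomorphism of pairs, $\pi(\omega)=\omega'$, and equality holds in (1).*
3. *Let $B$ be Noetherian. Then $A[D]$ is Noetherian if and only if each $D(m)$ descends to a normal model, which may depend on $m$.*

The terms in part 3 are defined in §4, where that part is proved.

**Lemma 3.1.** *Let $D:\omega\to\mathscr W$ be positively homogeneous and superadditive.*

*(a) $A[D]$ is a subring of $K[M]$, integrally closed in $K[M]$. In particular it is normal.*

*(b) Let $S\subset A[D]$ be a $B$-subalgebra. Suppose that for each $m\in\omega\cap M$ there are $n\ge1$ and $G$ with $nD(m)=[G]$ and $G\chi^{nm}\subset S$. Then $A[D]$ is integral over $S$.*

*Proof.* (a) Superadditivity makes $A[D]$ a ring. By (F1) it suffices to consider a homogeneous element $f\chi^m\neq0$ integral over $A[D]$. Then $f^n+\sum_{i\ge1}a_if^{n-i}=0$ with $a_i\chi^{im}\in A[D]$. Some $a_i$ is nonzero, so $m\in\omega$. For each $v$ there is an $i$ with $a_i\neq0$ and $nv(f)\ge v(a_i)+(n-i)v(f)$. Hence $iv(f)\ge v(a_i)\ge-iD(m)_v$, and so $f\in H^0(D(m))$.

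(b) This is the classical valuative criterion for integral dependence. Let $0\ne f\in H^0(D(m))$ and $g=f^n$. Then $v(g)\ge\min v(G)$ for all $v\in\mathscr V$. If $G/g$ generated a proper ideal of $B[G/g]$, some $v\in\mathscr V$ would be positive on $G/g$, a contradiction. So $1=\sum_{i=1}^kc_ig^{-i}$, with $c_i$ in the $B$-span of $G^i$. Multiplying by $(g\chi^{nm})^k$ gives an integral equation for $(f\chi^m)^n$ over $S$. ∎

The next proposition extends the normalization formulas of [La, 2.5(iii) and 2.11] to all pairs.

**Proposition 3.2.** *Let $S=B[f_1\chi^{m_1},\dots,f_r\chi^{m_r}]$, with $f_i\in K^*$. Assume $S_0=B$ and $\operatorname{Frac}S=\operatorname{Frac}K[M]$. Let $\omega$ be the cone generated by the $m_i$. For $m\in\omega$ put*
$$P_m=\Big\{s\in\mathbb Q_{\ge0}^r:\sum s_im_i=m\Big\},\qquad \ell(s)=-\sum s_i\operatorname{div}f_i .$$
*Then the componentwise maximum $D(m)=\max_{s\in P_m}\ell(s)$ exists and equals the maximum over the vertices of $P_m$. The map $D$ is a proper polyhedral b-divisor, and $A[D]$ is the normalization of $S$.*

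*Proof.* Taking homogeneous components shows that each homogeneous element of $K[M]$ is a quotient of homogeneous elements of $S$. In particular the $m_i$ generate $M$.

If $s\in P_0$ is integral, then $\prod f_i^{s_i}\in S_0=B$. Hence $\ell\le0$ on $P_0$. Since $P_m$ is the sum of $P_0$ and the convex hull of the vertices of $P_m$, the first assertion follows. The map $D$ is positively homogeneous, and it is superadditive because $P_m+P_{m'}\subset P_{m+m'}$. Clearly $S\subset A[D]$.

*Semiampleness and normalization.* Choose $n\geq1$ such that $ns$ is integral for every vertex $s$ of $P_m$. Let $G$ be the set of the corresponding products $\prod f_i^{ns_i}$. Then $nD(m)=[G]$ and $G\chi^{nm}\subset S$. So $D(m)$ is semiample, and by Lemma 3.1, $A[D]$ is the normalization of $S$.

*Bigness.* Let $m$ be interior and $f\in K^*$. Write $f=a/b$ with $a\chi^u,b\chi^u\in S$. Choose $n\geq1$ with $nm-u\in\omega\cap M$. Choose $k\geq1$ such that $S$ has a nonzero element $c\chi^{k(nm-u)}$. Then $f$ is the quotient of $ab^{k-1}c$ and $b^kc$, which both lie in $H^0(knD(m))$.

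*Piecewise linearity.* Call $I\subset\{1,\dots,r\}$ a *basis* if $(m_i)_{i\in I}$ is a basis of $M_{\mathbb Q}$. Let $s_I:M_{\mathbb Q}\to\mathbb Q^I\subset\mathbb Q^r$ be its coordinate map, and let $\omega_I=\{s_I\ge0\}$.

Cut $\omega$ by all hyperplanes spanned by subsets of the $m_i$, and let $\lambda$ be one of the resulting closed full-dimensional cones. If $\omega_I$ meets the interior of $\lambda$, then $\lambda\subset\omega_I$. We claim that
$$D(m)=\max_{I:\ \lambda\subset\omega_I}\ell(s_I(m))\qquad(m\in\lambda).\tag{2}$$

The inequality $\ge$ is clear. Conversely, let $s$ be a vertex of $P_m$, with support $J$. The vectors $(m_j)_{j\in J}$ are linearly independent. Choose $m'$ in the interior of $\lambda$. By Carathéodory's theorem in $M_{\mathbb Q}/\langle m_j:j\in J\rangle$, we can extend $J$ to a basis $I$ with $s_I(m')_i\ge0$ for all $i\in I\setminus J$. Then $s_I(m)=s$, and $s_I(m+\varepsilon m')\ge0$ for small $\varepsilon>0$. Since $m+\varepsilon m'$ is interior to $\lambda$, we get $\lambda\subset\omega_I$. This proves (2).

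By (2), $D$ is subadditive on $\lambda$. It is also superadditive, so it is linear on $\lambda$. ∎

**Proof of Theorem C, parts 1 and 2.** By Proposition 3.2, every admissible ring has the form $A[D]$.

Conversely, let $D$ be a proper polyhedral b-divisor. Then $A[D]$ is normal with degree-zero part $B$. We compute its fraction field. Fix an interior lattice point $u$ of $\omega$. Bigness of $D(u)$ gives $K\subset\operatorname{Frac}A[D]$.

Let $m\in\omega\cap M$, write $kD(m)=[F]$, and take $f\in F$. Write $f=a/b$ with $a,b\in H^0(D(nu))$. Then
$$\operatorname{div}a+D(nu)\ \ge\ \max(0,\operatorname{div}f)\ \ge\ \tfrac1k\operatorname{div}f\ \ge\ -D(m).$$
By superadditivity, $a\chi^{m+nu}\in A[D]$. Since also $a\chi^{nu}\in A[D]$, we get $\chi^m\in\operatorname{Frac}A[D]$. Thus $\operatorname{Frac}A[D]=\operatorname{Frac}K[M]$.

Take a frame $(u_j,F_j)$. By linearity on chambers and Lemma 3.1(b), $A[D]$ is integral over the $B$-algebra generated by the sets $F_j\chi^{u_j}$. Adjoining finitely many homogeneous elements of $A[D]$ gives a subalgebra with fraction field $\operatorname{Frac}K[M]$. So $A[D]$ is admissible.

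A homomorphism as in part 2 extends to the localizations at the nonzero homogeneous elements, which are $K[M]$ and $K'[M']$. It therefore has the stated form, with $\iota(B)\subset B'$. If $D(nm)=[F]$, then the image of $F\chi^{nm}$ lies in $A[D']$. This gives $\pi m\in\omega'$ and $[\iota F]\le D'(n\pi m)+\operatorname{div}c(nm)$, which is (1). Conversely, (1) implies that the map sends $A[D]$ into $A[D']$, because $\iota_*$ preserves order.

In particular, for the same pair and lattice, $A[D]\subset A[D']$ if and only if $\omega\subset\omega'$ and $D\le D'$ on $\omega$. This proves injectivity in part 1.

Finally, let $\pi$ be bijective. If the homomorphism is an isomorphism, so is $\iota$. If $\iota$ is an isomorphism of pairs, the image of $A[D]$ is the algebra of the b-divisor $\pi m\mapsto\iota_*D(m)-\operatorname{div}c(m)$. The last assertion of part 2 now follows from injectivity. ∎

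## 4. Models and finite generation

From now on $B$ is Noetherian. A *model* of $(B,K)$ is an integral proper $B$-scheme whose function field is identified with $K$ over $B$. Each $v\in\mathscr V$ has a unique centre on each model.

If $F$ is birational, then
$$Y_F=\operatorname{Proj}B[Ft]=\bigcup_{f\in F}\operatorname{Spec}B[F/f]$$
is a projective model. A model $Y$ dominates $Y_F$ if and only if the fractional ideal $F\mathcal O_Y$ is invertible.

Let $E$ be a $\mathbb Q$-Cartier divisor on a normal model $Y$. Define $\overline E\in\mathscr W$ by $\overline E_v=v(g)/n$, where $g$ is a local equation of $nE$ at the centre of $v$. By normality, $E\ge0$ if and only if $\overline E\ge0$. Hence $E\mapsto\overline E$ is an injective linear map, and
$$H^0(\overline E)=H^0(Y,\mathcal O_Y(\lfloor E\rfloor)).$$
An element of $\mathscr W$ *descends to $Y$* if it has the form $\overline E$.

**Lemma 4.1.** *Let $Y$ be a normal model.*

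*(a) $[F]$ descends to $Y$ if and only if $F\mathcal O_Y$ is invertible. In that case $[F]=\overline E$, where $\mathcal O_Y(E)=F\mathcal O_Y$.*

*(b) If a sum of semiample elements of $\mathscr W$ descends to $Y$, then so does each summand.*

*(c) A $\mathbb Q$-Cartier divisor $E$ is semiample if and only if $\overline E$ is. A semiample $E$ is big if and only if $\overline E$ is.*

*Proof.* (a) If $F\mathcal O_Y$ is invertible, it is locally generated by an element of $F$, and the formula follows.

Conversely, let $[F]=\overline E$, and let $nE=-\operatorname{div}g$ near $y\in Y$. Then $\min v(F^n/g)=0$ for every valuation $v$ that is nonnegative on $\mathcal O_{Y,y}$. By normality, $F^n/g\subset\mathcal O_{Y,y}$. A valuation dominating $\mathcal O_{Y,y}$ shows that this set contains a unit. So $(F\mathcal O_{Y,y})^n$ is principal, and $F\mathcal O_{Y,y}$ is invertible.

(b) This follows from (a), since a factor of an invertible fractional ideal is invertible.

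(c) The first statement follows from (a). Suppose that $\overline E$ is semiample and big, and write $n\overline E=[F]$ with $F$ birational. The morphism $Y\to Y_F$ is an isomorphism over some nonempty standard affine open subset of $\operatorname{Proj}B[Ft]$. The preimage of this subset is the non-vanishing locus of a section of a multiple of $E$, so $E$ is big.

Conversely, the regular functions on such a non-vanishing locus are quotients of sections of multiples of $E$. If the locus is affine and nonempty, these functions have fraction field $K$. ∎

A superadditive piecewise linear function $\omega\to\mathbb Q$ has the form $\min\langle\,\cdot\,,\Delta\rangle$ for a unique polyhedron $\Delta$ with tail cone $\omega^\vee$ [AH, §1]. Apply this to the coefficient of each prime divisor of $Y$. Together with Lemma 4.1(c), it gives:

> $(*)$ Proper polyhedral divisors on a normal model $Y$ are the same as proper polyhedral b-divisors all of whose values descend to $Y$. The associated algebras agree.

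The next lemma is standard and goes back to Zariski.

**Lemma 4.2.** *Let $Y$ be a model, let $L_j=F_j\mathcal O_Y$ be invertible for $1\le j\le d$, and let $\mathcal G$ be a coherent sheaf. Then $\bigoplus_{c\in\mathbb N^d}H^0(Y,\mathcal G\otimes L^c)$ is a finite module over $B[F_1t_1,\dots,F_dt_d]$, where $L^c=\bigotimes_j L_j^{c_j}$.*

*Proof.* The generating sets $F_j$ embed $\operatorname{Spec}_Y\bigoplus_cL^c$ as a closed subscheme of $Y\times_B\mathbb A^q_B$, where $q=\sum|F_j|$. So this scheme is proper over $\mathbb A_B^q$. The module in question consists of the global sections of the pullback of $\mathcal G$ to it. ∎

**Proof of Theorem C, part 3.** Suppose that every $D(m)$ descends to a normal model. After subdividing, we may assume that the chambers are simplicial. Consider a chamber $\lambda$, generated by linearly independent lattice vectors $u_1,\dots,u_d$ with $D(u_j)=[F_j]$.

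Choose a normal model $Y$ to which $D(u_1+\dots+u_d)$ descends. By Lemma 4.1, each $L_j=F_j\mathcal O_Y$ is invertible. Hence for each $w\in\lambda$ we have $D(w)=\overline{E_w}$ for a $\mathbb Q$-Cartier divisor $E_w$ on $Y$.

Each $m\in\lambda\cap M$ can be written $w+\sum c_ju_j$, with $c\in\mathbb N^d$ and $w$ in the finite set $M\cap\sum_j[0,1)u_j$. Then
$$H^0(D(m))=H^0\big(Y,\mathcal O_Y(\lfloor E_w\rfloor)\otimes L^c\big).$$
By Lemma 4.2, the part of $A[D]$ with degrees in $\lambda$ is a finitely generated $B$-algebra. There are finitely many chambers, so $A[D]$ is finitely generated.

Conversely, suppose that $A[D]$ is Noetherian. First let $m$ be interior to $\omega$. By (F1), after replacing $m$ by a multiple, the ring $\bigoplus_{n\geq0}H^0(nD(m))t^n$ is generated by finitely many elements of degree one, and $D(m)=[F]$ with $F$ birational. After enlarging $F$, this ring is $B[Ft]$. It is normal by Lemma 3.1(a). So $Y_F$ is a normal model, and $D(m)$ descends to it.

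For arbitrary $m$, choose $u$ in the interior of a chamber containing $m$. Then $m+u$ is interior and $D(m+u)=D(m)+D(u)$. Now apply Lemma 4.1(b). ∎

**Proof of Theorem A, part 1.** The ring $B=H^0(Y,\mathcal O_Y)$ is finitely generated over $R$ and integrally closed in the function field $K$ of $Y$. So $Y$ is a normal model of the pair $(B,K)$. Apply $(*)$, parts 1 and 3 of Theorem C, and (F1). ∎

**Proposition 4.3.** *Let $(u_j,F_j)$ be a frame of $D$, and put $F=\prod_jF_j$. The following are equivalent.*

*(i) $A[D]$ has an AH presentation.*

*(ii) All values of $D$ descend to one normal model.*

*(iii) The normalization $Y_D$ of $Y_F$ is finite over $Y_F$.*

*In that case $Y_D$ is a projective normal model, and $D$ descends to a normal model $Y$ if and only if $Y$ dominates $Y_D$.*

*Proof.* By Lemma 4.1 and linearity on chambers, $D$ descends to a normal model $Y$ if and only if $F\mathcal O_Y$ is invertible, that is, if and only if $Y$ dominates $Y_F$. If such a $Y$ exists, the direct image of $\mathcal O_Y$ on $Y_F$ is coherent and contains the normalization of $\mathcal O_{Y_F}$. This proves (ii)⇒(iii).

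If (iii) holds, then $Y_D$ is a projective normal model with the stated minimality property, and $(*)$ gives (i).

Finally, suppose $A[D]\cong A[Y,\mathfrak D]$. By $(*)$ and Theorem C(2), this isomorphism makes $Y$ a model of $(B,K)$, and each $D(m)$ with $m\in\omega\cap M$ differs from $\overline{\mathfrak D(m)}$ by a principal divisor. So (ii) holds. ∎

In particular, allowing $Y$ to be merely proper over $A_0$ would not enlarge the class of rings with an AH presentation.

## 5. Existence of AH presentations

Let $A$ be as in Theorem B, and put $B=A_0$. By (F1) and Theorem C, we have $A=A[D]$ for some $D$. Fix a frame $(u_j,F_j)$ and put $F=\prod F_j$.

**Proof of Theorem B(1).** Let $f\in F$, and consider the graded ring $A'=A[F/f]\subset K[M]$. It is finitely generated over $A$ and has the same fraction field. So $A'_g=A_g$ is normal for some nonzero $g\in A$. By (F2), all local rings of $A'$ have finite normalization. By (F3), the normalization $A''$ of $A'$ is finite over $A'$.

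The elements of $F/f$ have degree zero, so $A'_0=B[F/f]$. By (F1), $A''$ is graded and $A''_0$ is finite over $B[F/f]$. Since $A''_0$ contains the normalization of $B[F/f]$, that normalization is finite. So $Y_F$ has finite normalization, and Proposition 4.3 applies. ∎

This also proves **(c)⇒(a) in Theorem A(2)**. The implication (a)⇒(b) is trivial.

**Lemma 5.1.** *Let $R$ be a Noetherian ring such that $R/\mathfrak p$ is Nagata for every non-minimal prime $\mathfrak p$. Then $R$ satisfies (AU).*

*Proof.* Let $(C,\mathfrak m)$ be a local ring of a normal finitely generated $R$-domain. Replace $R$ by its image in $C$; the hypothesis is preserved. If $\mathfrak m\cap R=0$, then $C$ is essentially of finite type over a field, and (F4) applies.

Otherwise choose $0\ne x\in\mathfrak m\cap R$. For each minimal prime $\mathfrak q$ of $xC$, the domain $C/\mathfrak q$ is essentially of finite type over the Nagata ring $R/(\mathfrak q\cap R)$. By the first statement of (F4) it is analytically unramified. By the second, so is $C$. ∎

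The hypothesis of Lemma 5.1 holds if $R$ is Nagata or $\dim R\le1$. This proves the positive assertions of **Theorem A(3)**. Taking $R=A_0$ proves **Theorem B(2)**.

**Proof of Theorem B(3).** Here $B$ is normal of dimension two and $K=\operatorname{Frac}B$. By Theorem C(3), each $D(u_j)$ descends to a normal model $Y_j$. Let $J$ be the reduced closure of $\operatorname{Spec}K$ in the fibre product of the $Y_j$ over $B$. It suffices to show that $J$ has finite normalization, because $D$ then descends to that normalization.

The proper birational morphism $J\to\operatorname{Spec}B$ is an isomorphism over an open set containing all primes of height at most one. By (F3), we may therefore assume that $B$ is local of dimension two. Let $\kappa$ be its residue field.

*Step 1: $J$ is normal outside a finite set of closed points.* Let $y$ lie in the closed fibre of a model $Y$. Then $\dim\mathcal O_{Y,y}\geq1$, and the dimension inequality gives
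$$\dim\mathcal O_{Y,y}+\operatorname{trdeg}_\kappa\kappa(y)\le2 .$$
So $\dim\mathcal O_{Y,y}=1$ if $y$ is not closed.

Let $x$ be a non-closed point of the closed fibre of $J$. Its image $y$ in some $Y_j$ is non-closed. Then $\mathcal O_{Y_j,y}$ is a discrete valuation ring of $K$ dominated by $\mathcal O_{J,x}$, so the two rings are equal. Hence $J\to Y_j$ is a local isomorphism at $x$, and $J$ is normal near $x$.

Thus there is a normal open subscheme $i:U\to J$ whose complement $Z$ is a finite set of closed points of the closed fibre. The normalization of $\mathcal O_J$ is a quasi-coherent subsheaf of $i_*\mathcal O_U$.

*Step 2: $i_*\mathcal O_U$ is coherent.* This can be checked after the faithfully flat base change $B\to\widehat B$, which does not change the closed fibre. Put $\widehat J=J\otimes_B\widehat B$. By Cohen's structure theorem, $\widehat J$ is locally embeddable in a regular scheme.

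The ring $B$ is normal of dimension two, so $B$ and $\widehat B$ are Cohen–Macaulay. Hence $\dim\widehat B/\mathfrak p=2$ for every associated prime $\mathfrak p$ of $\widehat B$.

Since $\widehat J\to J$ is flat and $J$ is integral, the associated points of $\widehat J$ are those of $\operatorname{Spec}(K\otimes_B\widehat B)$. The closure $W$ of such a point is therefore proper and birational over some $\widehat B/\mathfrak p$. This ring is universally catenary, so the dimension formula gives $\dim\mathcal O_{W,z}=2$ for all $z\in W\cap Z$. Now (F5) applies. ∎

## 6. Necessity of (AU), and counterexamples

The following construction places an arbitrary blow-up inside the quotient of a normal scheme by $\mathbb G_m$.

**Proposition 6.1.** *Let $C$ be a normal Noetherian domain, and let $I=(x_1,\dots,x_n)$ with $n\geq1$ and all $x_i\ne0$. Put*
$$A=C[a_1,b_1,\dots,a_n,b_n]/(a_1b_1-x_1,\dots,a_nb_n-x_n),\qquad\deg a_i=1,\quad\deg b_i=-1 .$$
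*Then $A$ is a normal effective $\mathbb Z$-graded domain. If $A$ has an AH presentation, then there is an integer $k$ with $\overline{I^{j+k}}\subset I^j$ for all $j\geq0$.*

*Proof.* Let $L=\operatorname{Frac}C$. For $x\ne0$, the ring $C[a,b]/(ab-x)$ is free over $C$ on the monomials $1,a^j,b^j$ with $j\ge1$. So it embeds in $L[a^{\pm1}]$ by $b=x/a$. Comparing graded pieces shows that it equals $C[a^{\pm1}]\cap C[b^{\pm1}]$, so it is a normal domain. By induction, $A$ is a normal subring of $L[a_1^{\pm1},\dots,a_n^{\pm1}]$.

We have $B=A_0=C[a_ib_j:1\le i,j\le n]$. Put
$$\alpha_i=a_i/a_1,\qquad\beta_i=b_i/b_1=(x_i/x_1)\,\alpha_i^{-1}.$$
Then $K=L(\alpha_2,\dots,\alpha_n)$. This field equals $\operatorname{Frac}B$, since $\alpha_i=a_ib_1/x_1$.

Take $\chi=a_1$, and apply Proposition 3.2 to the generators $a_i=\alpha_i\chi$ and $b_j=(a_1b_j)\chi^{-1}$. We get
$$D(1)=[\{\alpha_1,\dots,\alpha_n\}],\qquad D(-1)=[\{a_1b_1,\dots,a_1b_n\}].$$
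These two values form a frame, with product $F=\{a_ib_j\}_{i,j}$.

Suppose that $A$ has an AH presentation. By Proposition 4.3, the chart of $Y_F$ at $a_1b_1=x_1$ has finite normalization. Since $a_ib_j=x_1\alpha_i\beta_j$ and $\alpha_1=\beta_1=1$, the ring of this chart is
$$B[F/x_1]=C[\alpha_2,\beta_2,\dots,\alpha_n,\beta_n]\subset L[\alpha_2^{\pm1},\dots,\alpha_n^{\pm1}].$$
It is a $\mathbb Z^{n-1}$-graded subring, and its degree-zero part is $C[x_2/x_1,\dots,x_n/x_1]$. Taking the degree-zero part of the normalization and using (F1), we see that $C[x_2/x_1,\dots,x_n/x_1]$ has finite normalization.

By symmetry, the same holds for every chart of the blow-up of $I$. So the normalized blow-up $\widetilde Z$ is a normal model of $(C,L)$. By Lemma 4.2, the module $\bigoplus_jH^0(\widetilde Z,I^j\mathcal O_{\widetilde Z})t^j$ is generated over $C[It]$ in degrees at most some $k$. Its graded pieces are ideals of $C$, and by normality of $\widetilde Z$ the $j$-th piece contains $\overline{I^j}$. Hence $\overline{I^{j+k}}\subset I^j$. ∎

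**Proof of (b)⇒(c) in Theorem A(2).** Let $C$ be a normal finitely generated $R$-domain and $\mathfrak p\ne0$ a prime of $C$. Apply Proposition 6.1 with $I=\mathfrak p$. The ring $A$ is finitely generated over $R$, so it has an AH presentation by (b). Integral closure of ideals commutes with localization. So (F2) shows that $C_{\mathfrak p}$ is analytically unramified. ∎

**End of the proof of Theorem A(3).** Nagata [Na] constructed a two-dimensional normal local domain with non-reduced completion. It is finite over the regular local ring $R=k^2[[x,y]][k]$, for a suitable field $k$ of characteristic two. This $R$ does not satisfy (AU). ∎

**End of the proof of Theorem B.** By Heitmann's theorem [He], a complete Noetherian local ring of depth at least two, in which no nonzero integer is a zero divisor, is the completion of a Noetherian local UFD. Let $C$ be such a UFD with completion $\mathbb Q[[x,y,z]]/(z^2)$. Its residue field is $\mathbb Q$, so it contains $\mathbb Q$.

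Let $x_1,x_2$ be a system of parameters of $C$, and put
$$A=C[a_1,b_1,a_2,b_2]/(a_1b_1-x_1,\ a_2b_2-x_2).$$
Then $A_0\cong C[u,w]/(uw-x_1x_2)$ has dimension three, and $K=\operatorname{Frac}A_0$. If $A$ had an AH presentation, Proposition 6.1 and (F2) would show that $\widehat C$ is reduced. It is not. ∎

## 7. Non-split tori

Let $R$ be Noetherian and let $T$ be any torus over $R$. A *$T$-scheme* is a normal integral affine $R$-scheme $X=\operatorname{Spec}A$ of finite type, with a $T$-action that is faithful on the generic fibre of $X\to\operatorname{Spec}A^T$.

The ring $B=A^T$ is finitely generated over $R$. Indeed, invariants commute with flat base change, so this follows from (F1) after a faithfully flat étale extension of $R$ that splits $T$. The ring $B$ is normal, because $B=A\cap\operatorname{Frac}B$.

It therefore suffices to fix a normal finitely generated $R$-domain $B$ and to classify the $T$-schemes with ring of invariants $B$.

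A torus over a normal Noetherian domain is split by a connected finite étale Galois cover [SGA3, Exposé X, 5.16]. Fix such a cover $B'/B$ for $T_B$, with group $\Gamma$. The character lattice $M$ of $T_{B'}$ is a $\Gamma$-module.

If $(B,K)$ is a pair, then $\operatorname{Frac}B$ is algebraically closed in $K$, so $K'=K\otimes_BB'$ is a field. Integral closure commutes with étale base change, so $(B',K')$ is a pair. The group $\Gamma$ acts on it.

Following the cocycle formalism of [La, §5], define a *datum* to be a triple $(K,D,h)$ as follows.

- $(B,K)$ is a pair.
- $D$ is a proper polyhedral b-divisor on $(B',K')$, defined on a $\Gamma$-stable cone $\omega$. Each of its values descends to a normal model.
- $h=(h_g)_{g\in\Gamma}$ is a family in $\operatorname{Hom}(M,K'^*)$ satisfying
$$h_{gg'}(m)=g(h_{g'}(m))\,h_g(g'm)\qquad(m\in M),\tag{3}$$
$$g_*D(m)=D(gm)+\operatorname{div}h_g(m)\qquad(m\in\omega\cap M).\tag{4}$$

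An *isomorphism* $(K_1,D_1,h_1)\to(K_2,D_2,h_2)$ consists of a $B$-isomorphism $\iota:K_1\to K_2$, extended $B'$-linearly, and an element $c\in\operatorname{Hom}(M,K_2'^*)$, such that $\omega_1=\omega_2$ and
$$\iota_*D_1(m)=D_2(m)+\operatorname{div}c(m),\qquad\iota(h_{1,g}(m))\,c(gm)=g(c(m))\,h_{2,g}(m).\tag{5}$$

**Theorem D.** *For a datum $(K,D,h)$, let $\Gamma$ act on $A[D]$ by*
$$g(f\chi^m)=g(f)\,h_g(m)\,\chi^{gm}.$$
*Then $(K,D,h)\mapsto\operatorname{Spec}A[D]^\Gamma$ is an equivalence from the groupoid of data to the groupoid of $T$-schemes with ring of invariants $B$ and equivariant $B$-isomorphisms.*

*If $R$ satisfies (AU), then for every datum there is a canonical normal projective model $Y$ of $(B,K)$ such that $D$ is an ordinary proper polyhedral divisor on $Y\otimes_BB'$.*

*Proof.* Given a datum, (4) and Theorem C(2) show that each $g$ is an automorphism of $A[D]$. By (3), these automorphisms form a semilinear action. It sends degree $m$ to degree $gm$, so it is compatible with the action of $T_{B'}$.

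By Galois descent, $A=A[D]^\Gamma$ carries a $T$-action and $A\otimes_BB'=A[D]$. The ring $A$ is a normal domain, being the ring of invariants of one. It is finitely generated by Theorem C(3) and descent, and $A^T=B'^\Gamma=B$. The weights of $A[D]$ generate $M$, so the action is faithful on the generic fibre.

Conversely, let $\operatorname{Spec}A$ be a $T$-scheme with $A^T=B$, and put $A'=A\otimes_BB'$. This ring is étale over $A$, so it is a finite product of normal domains. It is $M$-graded, with $A'_0=B'$.

In a reduced $M$-graded ring every idempotent has degree zero. Indeed, choose a total group order on $M$. A highest component of positive degree would square to zero, and so would a lowest component of negative degree. Since $B'$ is a domain, it follows that $A'$ is a domain. It is effective by the faithfulness assumption.

Let $K'$ be the field of degree-zero fractions of $A'$, and put $K=K'^\Gamma$. Galois descent gives $K'=K\otimes_BB'$. The ring $B=B'\cap K$ is integrally closed in $K$, and $K$ is finitely generated over $\operatorname{Frac}B$. So $(B,K)$ is a pair.

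Choose the elements $\chi^m$. By Theorem C, $A'=A[D]$, and each value of $D$ descends to a normal model. Define $h$ by $g(\chi^m)=h_g(m)\chi^{gm}$. The group law gives (3), and Theorem C(2) gives (4). So every $T$-scheme with invariants $B$ comes from a datum.

Equivariant $B$-isomorphisms of $T$-schemes correspond to graded $B'$-isomorphisms $A[D_1]\to A[D_2]$ that commute with $\Gamma$. By Theorem C(2), these are exactly the maps $f\chi^m\mapsto\iota(f)c(m)\chi^m$ with $\iota$ defined over $B$ and (5) satisfied. This proves the equivalence.

Finally, assume (AU). The ring $A[D]$ is finitely generated over $R$. By Theorem A and Proposition 4.3, there is a unique minimal normal model $Y_D$ of $(B',K')$ to which $D$ descends, and it is projective. By (4), $\Gamma$ permutes the values of $D$ up to principal divisors. By uniqueness, the action of $\Gamma$ on $K'$ extends to a semilinear action on $Y_D$.

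Galois descent is effective for projective schemes. So $Y_D=Y\otimes_BB'$, where $Y=Y_D/\Gamma$ is a normal projective model of $(B,K)$. Now apply $(*)$. ∎
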